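# A short proof of the high-resolution converse for entropy-constrained quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch and Vazquez-Vilar proved a lower bound on the low-distortion gap between the output entropy of a vector quantizer and the rate-distortion function. In dimension one it is the Gish–Pierce converse. We give a short, self-contained proof under the same hypotheses, for every dimension, norm and distortion exponent. The idea is to condition on a random level of the source density. The source then becomes exactly uniform on a part of each cell, so nothing needs to be known about the size or shape of the cells. We also extend the theorem to arbitrary source distributions.

## 1. The theorem

Fix a norm on $\mathbb R^d$ and an exponent $r>0$, and put $s=d/r$. Logarithms are natural. A *quantizer* is a Borel map $q:\mathbb R^d\to\mathbb R^d$ with countable range. For a random vector $X$ and $D>0$, let

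$$
Q(D)=\inf\{H(q(X)):\ \mathbb E\|X-q(X)\|^r\le D\},
$$

$$
R(D)=\inf\{I(X;W):\ \mathbb E\|X-W\|^r\le D\}.
$$

The first infimum is over quantizers, and the second is over all channels from $X$ to $W$. Put

$$
c=\log\Gamma(1+s)+s\log\frac{e}{1+s}
=\frac dr\log\frac{\Gamma(1+d/r)^{r/d}\,e}{1+d/r}.
$$

Write $\lfloor X\rfloor$ for the coordinatewise integer part. If $X$ has density $f$, finiteness of $h(X)=-\mathbb E\log f(X)$ means that $\log f(X)$ is integrable.

**Theorem 1** (Koch and Vazquez-Vilar [1, Theorem 1]). *Suppose that $X$ has a density $f$ and that $h(X)$ and $H(\lfloor X\rfloor)$ are finite. Then $R(D)<\infty$ for all $D>0$, and*

$$
\liminf_{D\downarrow0}\,\bigl(Q(D)-R(D)\bigr)\ \ge\ c .
$$

For $d=1$ the bound is attained by uniform quantizers [1, 2, 3]. For $d=1$ and $r=2$, it equals $\frac12\log(\pi e/6)$.

### Previous proofs

Gish and Pierce [2] outlined the scalar converse under continuity and decay assumptions on $f$. The bound obtained by comparing cells with balls goes back to Zador [4] and, for general norms, to Yamada, Tazaki and Gray [5]. That comparison is easy for a uniform source. The difficulty is to justify it for an arbitrary density and arbitrary measurable cells. I know of two rigorous treatments under the hypotheses of Theorem 1.

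* **Gray, Linder and Li [6]** prove Zador's asymptotic formula for squared error. They pass from a uniform density on a cube to piecewise constant densities, then to densities on a cube, and then to general densities.
* **Koch and Vazquez-Vilar [1]** treat all norms and exponents. Their arXiv proof truncates the cells, introduces a two-parameter auxiliary density, and discards cells of large eccentricity. It then proves a differentiation theorem for moving sets using the Hardy–Littlewood maximal inequality. Three auxiliary parameters are removed by successive limits.

To compare with $R(D)$, both routes also need the asymptotic tightness of the Shannon lower bound. In this generality that is a separate theorem of Koch [7], extending Linder and Zamir [8].

### What is new

The proof below is new to my knowledge. It replaces the analysis of the cells by one nonasymptotic inequality, (5). It needs no truncation of cells, no approximation of $f$, no differentiation theorem, and no auxiliary limiting parameters. It does not import Koch's theorem, since the required half is proved directly in Step 2.

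Beyond basic measure theory and the chain rules of information theory, the proof uses only the two textbook facts in Section 2, whose proofs are included. Section 4, which is not needed for Theorem 1, removes all hypotheses on the source.

The random level used in Step 1 is the auxiliary variable of slice sampling [9]. It also underlies the layered entropy of Hegazy and Li [10, 11], where it is applied to the noise of a simulated channel; see [12] for related level-set quantities. Here it is applied to the source. Step 2 follows the semicontinuity strategy of [7, 8], shortened by using one fixed reference density with Lipschitz logarithm. Regularity of log-densities is used for a related purpose in [13].

## 2. Two standard facts

Write $|A|$ for Lebesgue measure and $V$ for the volume of the unit ball, so that

$$
|\{x:\|x\|^r\le u\}|=Vu^s. \tag{1}
$$

Define the increasing concave function

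$$
B(D)=\log V+s\log\bigl((1+1/s)D\bigr).
$$

**Fact A (balls minimize moments).** *If $W$ is uniform on a set $A$ with $0<|A|<\infty$, then $\log|A|\le B(\mathbb E\|W-y\|^r)$ for every $y$.*

*Proof.* Choose $b$ with $Vb^s=|A|$. By (1), $\mathbb P(\|W-y\|^r\le u)\le(u/b)^s$. Hence

$$
\mathbb E\|W-y\|^r\ge\int_0^b\bigl(1-(u/b)^s\bigr)\,du=\frac{b}{1+1/s}.
$$

Apply $B$ to both sides. ∎

**Fact B (lower semicontinuity of relative entropy; see [14]).** *If probability measures on a Euclidean space converge weakly, $\mu_n\to\mu$ and $\nu_n\to\nu$, with $\mu\ll\nu$, then*

$$
\liminf_n \mathrm{KL}(\mu_n\|\nu_n)\ge \mathrm{KL}(\mu\|\nu).
$$

The usual proof is recalled in the appendix. Applying Fact B to joint laws and products of marginals gives the following. If $Y_n\to X$ in probability and $T$ is a real random variable with $I(X;T)<\infty$, then

$$
\liminf_n I(Y_n;T)\ge I(X;T). \tag{2}
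$$

## 3. Proof of Theorem 1

### Step 1. Conditioning on a level of the density

We show that

$$
Q(D)\ge h(X)-B(D)-o(1)\qquad(D\downarrow0). \tag{3}
$$

Let $U$ be uniform on $(0,1)$ and independent of $X$, and set

$$
T=Uf(X).
$$

The pair $(X,T)$ has density $\mathbf 1\{0<t<f(x)\}$. Thus $T$ has density $m(t)=|\{f>t\}|$ on $(0,\infty)$. Given $T=t$, the source $X$ is uniform on $\{f>t\}$.

We first check that $\log m(T)$ is integrable. The inequalities $\log u\le u$ and $m(t)\le1/t$ give

$$
-2\log(1+T)-\frac1{(1+T)^2m(T)}\ \le\ \log m(T)\ \le\ -\log T .
$$

The variable $\log T=\log U+\log f(X)$ is integrable, and hence so is $\log(1+T)$. The fraction has mean at most $\int_0^\infty(1+t)^{-2}dt=1$. So both bounds are integrable, and

$$
I(X;T)=\mathbb E\log\frac1{f(X)\,m(T)}=h(X)-\mathbb E\log m(T)<\infty. \tag{4}
$$

Now let $Y=q(X)$ satisfy $\mathbb E\|X-Y\|^r\le D$ and $H(Y)<\infty$. Put

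$$
A_{y,t}=\{q=y\}\cap\{f>t\}.
$$

Then $\mathbb P(Y=y\mid T=t)=|A_{y,t}|/m(t)$, so

$$
H(Y\mid T)=\mathbb E\log m(T)-\mathbb E\log|A_{Y,T}|.
$$

Given $(Y,T)$, the source is exactly uniform on $A_{Y,T}$. Fact A and Jensen's inequality therefore give

$$
\mathbb E\log|A_{Y,T}|\le\mathbb E\,B\Bigl(\mathbb E\bigl[\|X-Y\|^r\bigm|Y,T\bigr]\Bigr)\le B(D).
$$

Substituting into $H(Y)=H(Y\mid T)+I(Y;T)$ and using (4), we obtain

$$
\boxed{\,H(Y)\ \ge\ h(X)-B(D)-\bigl[I(X;T)-I(Y;T)\bigr].\,} \tag{5}
$$

This also holds trivially when $H(Y)=\infty$.

Take any sequence $D_n\downarrow0$. Choose $Y_n=q_n(X)$ with distortion at most $D_n$ and $H(Y_n)\le Q(D_n)+1/n$. Then $Y_n\to X$ in probability, while $T$ does not depend on $n$. By (2), the bracket in (5) has upper limit at most $0$. This proves (3).

### Step 2. Adding independent noise

Let $Z$ be independent of $X$, with density $e^{-\|z\|^r}/(V\Gamma(1+s))$. By (1), this is a probability density, and $\|Z\|^r$ has the Gamma density $u^{s-1}e^{-u}/\Gamma(s)$. In particular, $\mathbb E\|Z\|^r=s$ and $\mathbb E\|Z\|<\infty$.

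Put $\sigma=(D/s)^{1/r}$ and $X_\sigma=X+\sigma Z$. Then $\mathbb E\|X-X_\sigma\|^r=D$, and

$$
h(\sigma Z)=\log\bigl(V\Gamma(1+s)\bigr)+s+s\log(D/s)=B(D)+c. \tag{6}
$$

We claim that $h(X_\sigma)$ is finite and that

$$
\limsup_{\sigma\downarrow0}h(X_\sigma)\le h(X). \tag{7}
$$

Let $p_k=\mathbb P(\lfloor X\rfloor=k)$, and consider the probability density

$$
g(x)=\kappa\sum_{k\in\mathbb Z^d}p_k\,e^{-\|x-k\|},\qquad \kappa^{-1}=\int e^{-\|x\|}dx .
$$

Keeping only the term $k=\lfloor x\rfloor$ for the lower bound, we have

$$
\kappa\,p_{\lfloor x\rfloor}\,e^{-\|x-\lfloor x\rfloor\|}\le g(x)\le\kappa .
$$

Since $H(\lfloor X\rfloor)<\infty$, it follows that $\log g(X)$ is integrable. By the triangle inequality, $g(x)\le e^{\|x-x'\|}g(x')$ for all $x,x'$. Hence

$$
\mathbb E\,|\log g(X_\sigma)-\log g(X)|\le\sigma\,\mathbb E\|Z\|. \tag{8}
$$

For every $\sigma\ge0$ we may therefore write

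$$
h(X_\sigma)=-\mathbb E\log g(X_\sigma)-\mathrm{KL}(P_{X_\sigma}\|g).
$$

This shows that $h(X_\sigma)<\infty$. For $\sigma>0$ the density of $X_\sigma$ is bounded, so also $h(X_\sigma)>-\infty$. The first term on the right is continuous at $\sigma=0$ by (8), and the relative entropy is lower semicontinuous there by Fact B. This proves (7).

By (6) and (7), $R(D)$ is finite and

$$
R(D)\le I(X;X_\sigma)=h(X_\sigma)-h(\sigma Z)\le h(X)-B(D)-c+o(1). \tag{9}
$$

Subtracting (9) from (3) proves Theorem 1. ∎

## 4. Arbitrary sources

A further conditioning argument removes the hypotheses.

**Theorem 2.** *Let $X$ be any random vector in $\mathbb R^d$, and let $a\in[0,1]$ be the mass of the absolutely continuous part of its law. For every $\varepsilon>0$ and all sufficiently small $D$,*

$$
Q(D)\ge R(D)+ac-\varepsilon ,
$$

*where both sides may be infinite.*

In particular, the lower bound of Theorem 1 holds for every source with a density and a finite rate-distortion function, even if $h(X)=-\infty$.

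*Proof.* If $a=0$, use $H(q(X))=I(X;q(X))\ge R(D)$. Suppose then that $a>0$. Let $f$ be the density of the absolutely continuous part, and let $N$ be a Borel set of Lebesgue measure zero carrying the singular part. Put

$$
A=\{x\notin N:\ \|x\|\le M,\ f(x)\le M\},\qquad J=\mathbf 1_A(X),\qquad p=\mathbb P(J=1).
$$

Since $p\to a$ as $M\to\infty$, we can fix $M$ with $p>0$ and $pc\ge ac-\varepsilon/3$. Let $X'$ have the law of $X$ given $J=1$. It has a bounded density with bounded support, so Theorem 1 applies to it.

Let $Y=q(X)$ have distortion at most $D$. We may assume $H(Y)<\infty$. The number $D'=\mathbb E\|X'-q(X')\|^r$ is at most $D/p$. It is positive because $X'$ has a density and $q$ has countable range. By Theorem 1, if $D$ is below a threshold independent of $q$, there is a channel $X'\to W'$ with

$$
\mathbb E\|X'-W'\|^r\le D',\qquad I(X';W')\le H(q(X'))-c+\varepsilon/3 .
$$

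Define $W$ by sending $X$ through this channel when $J=1$, and by setting $W=Y$ when $J=0$. Its distortion is at most $D$, so

$$
\begin{aligned}
R(D)&\le I(X;W,J)=H(J)+I(X;W\mid J)\\
&\le H(J)+H(Y\mid J)-pc+\varepsilon/3\\
&\le H(Y)+\bigl[H(J)-I(Y;J)\bigr]-ac+2\varepsilon/3 .
\end{aligned}
$$

Now $H(J)=I(X;J)$, and (2) with $T=J$ holds along every sequence of quantizers whose distortion tends to zero. The bracket is therefore at most $\varepsilon/3$ for all small $D$, uniformly in $q$. Taking the infimum over $q$ completes the proof. ∎

## Appendix. The standard proof of Fact B

For bounded measurable $\psi$, put

$$
L(\psi;\mu,\nu)=\int\psi\,d\mu-\int(e^\psi-1)\,d\nu .
$$

If $w=d\mu/d\nu$, then $L=\int(w\psi-e^\psi+1)\,d\nu$. The integrand is concave in $\psi$ and vanishes at $\psi=0$. Its supremum is $w\log w-w+1$, reached at $\psi=\log w\in[-\infty,\infty)$. Thus $L\le\mathrm{KL}$ for every pair of probability measures, the case without absolute continuity being trivial.

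Take $\psi$ to be $\log w$ clipped to $[-M,M]$. By monotone convergence, $L$ tends to $\mathrm{KL}(\mu\|\nu)$ as $M\to\infty$. Each clipped function is an $L^1(\mu+\nu)$ limit of continuous functions with values in $[-M,M]$. So $\mathrm{KL}(\mu\|\nu)$ is the supremum of $L(\psi;\mu,\nu)$ over bounded continuous $\psi$. For each such $\psi$,

$$
\liminf_n\mathrm{KL}(\mu_n\|\nu_n)\ge\lim_nL(\psi;\mu_n,\nu_n)=L(\psi;\mu,\nu).
$$

Take the supremum over $\psi$. ∎
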